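\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\mathrm{pl}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\osc}{osc}

\title[Zeroes of the multiplicative chaos Blaschke product]{Counting the zeroes of the Blaschke product of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

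\begin{document}

\begin{abstract}
Let $\varphi$ be the analytic self-map of the unit disc that has a Gaussian multiplicative chaos with parameter $\gamma\in(0,\sqrt2]$ as its Clark measure. We show that almost surely $\varphi$ is an indestructible Blaschke product whose zeroes satisfy $\sum(1-|z_k|)^\beta<\infty$ exactly when $\beta\ge1-\gamma^2/8$. If the regular part of the covariance lies in $W^{1,2}$, the number of zeroes in $\{|z|\le r\}$ is almost surely asymptotic to a random multiple of $(1-r)^{\gamma^2/8-1}|\log(1-r)|^{-3/2}$. We identify this multiple and the angular distribution of the zeroes.
\end{abstract}

\maketitle

\section{Introduction}
A finite positive measure $\mu\neq0$ on the unit circle $\T$ determines an analytic map $\varphi:\D\to\D$ through
\begin{equation}\label{eq:clark}
\varphi=\frac{h-1}{h+1},\qquad h(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\end{equation}
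One calls $\mu$ the Clark measure of $\varphi$ at the point $1$, after \cite{Clark}. Huang and Saksman \cite{HS} proposed to take for $\mu$ the Gaussian multiplicative chaos ``$e^{\gamma X}$'', where $\gamma\in(0,\sqrt2]$ and $X$ is a centred Gaussian field on $\T$ with covariance
\begin{equation}\label{eq:cov}
\E[X(\zeta)X(\zeta')]=-\log|\zeta-\zeta'|+g(\zeta,\zeta'),\qquad g\in C(\T^2).
\end{equation}
The field $X_c$ with $g=0$ is called canonical. The definition of $\mu$, and our convention at the critical value $\gamma=\sqrt2$, are given in Section~\ref{sec:def}.

Two theorems are proved in \cite{HS}. If $g\in W^{s,2}(\T^2)$ for some $s>1$, then $\varphi$ is almost surely a Blaschke product. If $g\in W^{2,2}(\T^2)$, then almost surely the sum $\sum(1-|z_k|)^\beta$ over its zeroes converges for $\beta>1-\gamma^2/8$ and diverges for $\beta<1-\gamma^2/8$. We know of no later improvement. Here we remove both Sobolev assumptions, decide the borderline exponent, and find the asymptotics of the number of zeroes.

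All our results hold simultaneously for every value of $\varphi$. For $a\in\D$ let $\sigma_a(w)=(a-w)/(1-\bar aw)$, and let $z_1(a),z_2(a),\dots$ be the solutions of $\varphi(z)=a$, repeated according to multiplicity.

\begin{theo}\label{thm1}
Let $\gamma\in(0,\sqrt2]$ and let $g$ be continuous. Almost surely, $\sigma_a\circ\varphi$ is a Blaschke product for every $a\in\D$.
\end{theo}

Thus the exceptional set in Frostman's theorem \cite[Theorem~II.6.4]{Garnett} is empty. Such Blaschke products are called indestructible. Next, the borderline exponent lies on the convergent side.

\begin{theo}\label{thm2}
Let $\gamma\in(0,\sqrt2]$ and let $g$ be continuous. Almost surely, for all $a\in\D$ and $\beta\in\R$,
\[
\sum_k(1-|z_k(a)|)^\beta<\infty\quad\Longleftrightarrow\quad\beta\ge1-\frac{\gamma^2}8 .
\]
\end{theo}

The reason is a logarithmic correction in the number of zeroes, which our main result makes exact. Let $m$ be normalized Lebesgue measure on $\T$, let $P(w,\omega)=(1-|w|^2)/|\omega-w|^2$ be the Poisson kernel, and put
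\[
\Phi(w)=\int_\T P(w,\omega)^{1/2}\,dm(\omega),\qquad\Phi(w,a)=\Phi(\sigma_a(w)).
\]

\begin{theo}\label{thm3}
Let $\gamma\in(0,\sqrt2]$ and let $g\in C(\T^2)\cap W^{1,2}(\T^2)$. Almost surely the following holds for every $a\in\D$. The weak limit
\[
Z_a(d\zeta)=\lim_{r\to1}\,(1-r)^{-\gamma^2/8}\,\Phi(\varphi(r\zeta),a)\,dm(\zeta)
\]
exists and is a finite measure with full support on $\T$. Moreover, weakly on $\overline\D$,
\[
\lim_{r\to1}\,(1-r)^{1-\gamma^2/8}\Big(\log\frac1{1-r}\Big)^{3/2}\sum_{|z_k(a)|\le r}\delta_{z_k(a)}=\frac1\gamma\Big(\frac\pi2\Big)^{3/2}Z_a .
\]
In particular, with $0<Z_0(\T)<\infty$, the number of zeroes of $\varphi$ in $\{|z|\le r\}$ is asymptotic to
\[
\frac1\gamma\Big(\frac\pi2\Big)^{3/2}Z_0(\T)\,(1-r)^{\gamma^2/8-1}\Big(\log\frac1{1-r}\Big)^{-3/2}.
\]
\end{theo}

We do not know whether Theorem~\ref{thm3} holds for every continuous $g$. We do not treat the supercritical case $\gamma>\sqrt2$, about which \cite{HS} also asks.

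The exponents have a simple heuristic explanation. Chhaibi and Najnudel \cite{CN} proved that the canonical chaos has independent Verblunsky coefficients, and this is the main outside input to our proof. It makes $\varphi(r\zeta)$ resemble a hyperbolic Brownian motion at time $s=\frac{\gamma^2}2\log\frac1{1-r}$, whose heat kernel decays like $s^{-3/2}e^{-s/4}\Phi$. The link between these coefficients and hyperbolic Brownian motion is familiar from the work of Valk\'o and Vir\'ag \cite{VV}. The same coefficients define the truncated circular beta ensembles, whose edge and bulk limits are found in \cite{LV,LLN}. Those papers concern different, finite, Blaschke products.

We borrow several other ideas. Local limit theorems by spherical transform go back to Bougerol \cite{Bougerol}, and our use of a family of martingales is modelled on Biggins \cite{Biggins}. Controlling a singularity by varying one Gaussian mode is the method of \cite{HS}. Comparing covariances as operators, as in Lemma~\ref{lem:local}, is in the spirit of \cite{JSW} and \cite[Section~4.3]{HS}.

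Theorem~\ref{thm1} is proved in Section~\ref{sec:blaschke}. Section~\ref{sec:canonical} treats the canonical field, and Section~\ref{sec:asymp} deduces Theorem~\ref{thm3}. Theorem~\ref{thm2} is proved last, in Section~\ref{sec:criterion}.

\section{Gaussian multiplicative chaos and spherical functions}
Throughout the paper
\[
b=\gamma^2/8\le1/4,\qquad \eps=1-r=e^{-t},\qquad x=\RRe h,\qquad y=\IIm h,
\]
and $r$ is close to $1$. Constants $c,C>0$, and those implied by $\lesssim$, may change from line to line. They may depend on $\gamma$, $g$, the order of a moment and a fixed compact set $K\subset\D$. They are deterministic unless we say otherwise.

\subsection{Chaos measures on the unit circle}\label{sec:def}
Let $X_\eta$ be the convolution of $X$ with a smooth bump at scale $\eta$. The chaos $\mu$ is the weak limit in probability of
\[
\mu_\eta=c_\eta\exp\big(\gamma X_\eta-\tfrac{\gamma^2}2\E X_\eta^2\big)\,dm,
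\]
where $c_\eta=1$ if $\gamma<\sqrt2$ and $c_\eta=\sqrt{\log(1/\eta)}$ if $\gamma=\sqrt2$. For $\gamma<\sqrt2$ the limit exists and has full support \cite{Kahane,Berestycki}. The same is true for $\gamma=\sqrt2$ and the canonical field, and then the total masses converge in $L^p$ for $p<1$; see \cite{JS,Powell}. Lemma~\ref{lem:local} extends the existence to $g\in W^{1,2}$. When $\gamma=\sqrt2$ and $g$ is merely continuous, it is understood in Theorems~\ref{thm1} and~\ref{thm2} that the limit exists and is almost surely nonzero. We write $\mu_c$ for the canonical chaos.

\begin{fact}[Half moment, {\cite[Section~5]{HS}}]\label{fact:half}
We have $\E\,x(z)^{1/2}\lesssim(1-|z|)^b$.
\end{fact}
\begin{proof}
We recall why no smoothness of $g$ is needed. On an arc $I$ of length $\ell\le1$, the covariance of $X_\eta$ equals, up to $O(1)$, the sum of $\log(1/\ell)$ and the rescaled covariance of $X_{c,\eta/\ell}$ on a unit arc. Kahane's convexity inequality \cite{Kahane} and Fatou's lemma give $\E\mu(I)^{1/2}\lesssim\ell^{1/2+b}$. If $|z|=r$, then $x(z)\lesssim\eps^{-1}\sum_j4^{-j}\mu(I_j)$ with arcs $I_j$ of length $2^j\eps$. Now use the subadditivity of the square root.
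\end{proof}

\subsection{Two Gaussian tools}
The first tool extracts a mode that lives at a prescribed point and scale.

\begin{lemm}[One mode]\label{lem:mode}
Let $\omega_0\in\T$, let $|z|$ be close to $1$, and put $q=\RRe(\omega_0\sigma_z)$ on $\T$. There are a deterministic continuous function $f$, a standard Gaussian $\xi$ and a random measure $\tilde\mu$ independent of $\xi$ such that
\[
\mu=\mu^\xi,\qquad\text{where }\ \mu^v=e^{\gamma vf}\tilde\mu\quad(v\in\R).
\]
Moreover $f=q-\RRe(\omega_0z)+o(1)$ uniformly as $|z|\to1$. In particular $|f|\le3$.
\end{lemm}
\begin{proof}
Let $\psi=qP(z,\cdot)$. The involution $\sigma_z$ carries $P(z,\cdot)\,dm$ to $dm$, so $\psi$ has mean zero. Since $|\zeta-\sigma_z\omega|$ equals $|\sigma_z\zeta-\omega|/|z-\omega|$ times a factor independent of $\omega$,
\[
-\int\log|\zeta-\zeta'|\,\psi(\zeta')\,dm(\zeta')
=\int\log\frac{|z-\omega|}{|\sigma_z\zeta-\omega|}\RRe(\omega_0\omega)\,dm(\omega)=\frac{q(\zeta)-\RRe(\omega_0z)}2 .
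\]
The contribution of $g$ is uniformly $o(1)$, because $\psi$ has mean zero, is bounded in $L^1$ and concentrates at $z/|z|$. Hence $\int X\psi\,dm$ has variance $\frac14+o(1)$. Let $\xi$ be this variable normalized, and let $f=\E[X(\cdot)\xi]$. Then $X-\xi f$ is independent of $\xi$, and $\tilde\mu=e^{-\gamma\xi f}\mu$ is a limit in probability of functions of $X-\xi f$.
\end{proof}

We mark quantities built from $\mu^v$ by a superscript $v$. Since $x^v=x^0e^{O(|v|)}$, for every $z'\in\D$ and every set $E\subset\R$ determined by $\tilde\mu$,
\begin{equation}\label{eq:cond}
\E\big[x(z')^{1/2}\one_{\{\xi\in E\}}\,\big|\,\tilde\mu\big]\lesssim\E\big[x(z')^{1/2}\,\big|\,\tilde\mu\big]\int_Ee^{-v^2/4}\,dv .
\end{equation}
The second tool is Kahane's interpolation, used without convexity.

\begin{lemm}[Comparison]\label{lem:compare}
Let $H>0$ be a bounded, weakly continuous and twice differentiable functional of a nonzero positive measure $\nu$. Suppose that the kernels of its derivatives satisfy
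\[
\int|H'(\nu;\zeta)|\,d\nu(\zeta)+\iint|H''(\nu;\zeta,\zeta')|\,d\nu(\zeta)d\nu(\zeta')\le C_0H(\nu).
\]
Then $\E H(\mu)\le\exp(C_0\|g\|_\infty)\,\E H(\mu_c)$.
\end{lemm}
\begin{proof}
Take $X$ and $X_c$ independent. Let $\nu_s$ be the measure $\mu_\eta$ built from $\sqrt sX+\sqrt{1-s}X_c$, and let $g_\eta$ be the mollification of $g$. Gaussian integration by parts gives
\[
\frac d{ds}\E H(\nu_s)=\frac{\gamma^2}2\,\E\iint g_\eta\,H''(\nu_s;\cdot,\cdot)\,d\nu_s\,d\nu_s\le C_0\|g\|_\infty\E H(\nu_s).
\]
Integrate in $s$ and let $\eta\to0$.
\end{proof}

The derivative bound holds for any product $\prod_i(\int k_i\,d\nu)^{p_i}$ with $k_i>0$, and $C_0$ depends only on $\sum|p_i|$. It passes to positive mixtures $R$ of such products, and from $R$ to $(1+R)^{-1}$.

\subsection{Spherical functions}
Let $d$ be the distance in the hyperbolic metric $2|dw|/(1-|w|^2)$. For $\tau\in\R$, let $\cE_\tau$ be the class of functions
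\[
u(w)=\int_\T P(w,\omega)^{1/2+i\tau}\psi(\omega)\,dm(\omega),\qquad|\psi|\le1 .
\]
The choice $\psi=1$ gives the real, radial function $\Phi_\tau$, and $\Phi_0=\Phi$. We set $\Phi_\tau(w,a)=\Phi_\tau(\sigma_aw)$. The following facts are standard; see \cite[Introduction, \S4]{Helgason}.

Every $u\in\cE_\tau$ satisfies $|u|\le\Phi\le1$. The function $\Phi$ decreases radially, and
\begin{equation}\label{eq:Phi}
\Phi(w)\asymp(1+d(0,w))(1-|w|^2)^{1/2}\lesssim(1-|w|^2)^{2/5}.
\end{equation}
For an automorphism $M$ of $\D$ one has $P(Mv,\omega)=P(M0,\omega)P(v,M^{-1}\omega)$. Hence, for $u\in\cE_\tau$ and any random point $V$ with a rotation invariant law,
\begin{gather}
\Phi_\tau(w,a)=\int P(w,\omega)^{1/2+i\tau}P(a,\omega)^{1/2-i\tau}\,dm(\omega),\label{eq:add}\\
\E\,u(MV)=u(M0)\,\E\Phi_\tau(V),\label{eq:mean}\\
|\nabla^j(u\circ M)(v)|\lesssim(1+|\tau|)^j(1-|v|)^{-j-1/2}\,\Phi(M0),\qquad j=0,1,2.\label{eq:der}
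\end{gather}
Here $\nabla$ is Euclidean. In particular the hyperbolic gradient of $u$ is $O((1+|\tau|)\Phi)$.

The spherical transform $\hat F(\tau)$ of a radial function $F$ is the integral of $F\Phi_\tau$ with respect to hyperbolic area. It is inverted by
\begin{equation}\label{eq:inv}
F=\int_0^\infty\hat F(\tau)\Phi_\tau\,\pl(d\tau),\qquad\pl(d\tau)=\frac{\tau\tanh(\pi\tau)}{2\pi}\,d\tau .
\end{equation}
Let $G(w,a)=-\log|\sigma_a(w)|$ be the Green function. Let $G_\delta$ be its hyperbolic convolution with a standard smooth radial probability density $k_\delta$ supported in $\{|w|\le\delta\}$. By superharmonicity, and since $\Phi_\tau$ has eigenvalue $-(\frac14+\tau^2)$ for the hyperbolic Laplacian,
\begin{equation}\label{eq:Gdelta}
0\le G-G_\delta\le G\,\one_{\{G\ge\log(1/\delta)\}},\qquad\hat G_\delta(\tau)=\frac{2\pi\hat k_\delta(\tau)}{\frac14+\tau^2}.
\end{equation}
Here $|\hat k_\delta(\tau)|\le\min(1,C_j(\delta\tau)^{-2j})$ for every $j$, and $\hat k_\delta\to1$ locally uniformly as $\delta\to0$.

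\section{The indestructible Blaschke product property}\label{sec:blaschke}
In this section $g$ is only continuous. We study the mean
\[
\cJ(r,a)=\int_\T G(\varphi(r\zeta),a)\,dm(\zeta).
\]
To control the pole of $G$ for all $a$ at once, we show that $\varphi$ is rarely close to a constant on a hyperbolic disc.

\subsection{A Cartan type lemma and the oscillation of $\varphi$}
The following estimate is classical.

\begin{lemm}\label{lem:cartan}
Let $F$ be analytic in $\D$ with $|F|\le1$. Suppose that $|F(z_1)|\ge e^{-D}$ for some $|z_1|\le\frac12$ and $D\ge1$. Then $\int_\Gamma|F|^{-c/D}|dz|\le C$ for every segment or circular arc $\Gamma\subset\{|z|\le\frac12\}$, with absolute constants $c,C>0$.
\end{lemm}
\begin{proof}
Write $F=F_0\prod_j\sigma_{a_j}$, where the $a_j$ are the zeroes in $\{|z|\le\frac34\}$ and $|F_0|\le1$. Evaluating at $z_1$ shows that there are $O(D)$ factors. By Harnack's inequality, $-\log|F_0|\lesssim D$ on $\{|z|\le\frac12\}$. Now use H\"older's inequality and the bound $\int_\Gamma|\sigma_{a_j}|^{-1/2}|dz|\lesssim1$.
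\end{proof}

Define
\[
\osc(z)=\max_{|w|\le1/2}\big|\sigma_{\varphi(z)}\big(\varphi(\sigma_zw)\big)\big|\le\tfrac12,\qquad D(z)=\log\frac2{\osc(z)}.
\]

\begin{lemm}\label{lem:osc}
For $|z|=r$ and $s>0$ we have $\E[x(z)^{1/2};\,\osc(z)\le s]\lesssim s\,\eps^b$.
\end{lemm}
\begin{proof}
By Fact~\ref{fact:half} we may assume that $s$ is small. Apply Lemma~\ref{lem:mode} with $\omega_0=1$. Let $\nu^v$ be the image under $\sigma_z$ of the probability measure $P(z,\cdot)\mu^v/x^v(z)$. Its Herglotz integral is $(h^v\circ\sigma_z-iy^v(z))/x^v(z)$. If $\osc^v(z)\le s$, this function equals $1+O(s)$ on $\{|w|\le\frac12\}$, so the first two Fourier coefficients of $\nu^v$ are $O(s)$.

Put $F(v)=\int\RRe\omega\,d\nu^v(\omega)$. Then $F'(v)$ is $\gamma$ times the covariance of $\RRe\omega$ and $f\circ\sigma_z$ under $\nu^v$, and $|F''|\lesssim1$. So whenever $\osc^v(z)\le s$,
\[
|F(v)|\lesssim s,\qquad F'(v)=\gamma\big(\tfrac12+O(s)+o(1)\big)\ge\gamma/4 .
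\]
Then $F'\ge\gamma/8$ on a neighbourhood of $v$ of fixed length. It follows that such $v$ fill a set of measure $O(s)$ in each unit interval. Conclude by \eqref{eq:cond} and Fact~\ref{fact:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
\begin{prop}\label{prop:pole}
Let $K\subset\D$ be compact and $s\ge1$. Then
\[
\E\sup_{a\in K}\int_\T G(\varphi(r\zeta),a)\,\one_{\{G(\varphi(r\zeta),a)\ge s\}}\,dm(\zeta)\lesssim\eps^be^{-c\sqrt s}.
\]
\end{prop}
\begin{proof}
For $|z|=r$, let $\Gamma_z$ be the arc of length $\eps/2$ centred at $z$ on the circle of radius $r$. Then $|\sigma_z|\le\frac12$ and $|\sigma_z'|\asymp1/\eps$ on $\Gamma_z$. By the triangle inequality for the pseudohyperbolic distance, $F=\sigma_a\circ\varphi\circ\sigma_z$ satisfies the hypothesis of Lemma~\ref{lem:cartan} with $D=D(z)$, whatever $a$ is. Hence the average of the integrand over $\Gamma_z$ is $O(De^{-cs/D})$.

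By the Schwarz--Pick lemma, this average vanishes unless $\varphi(z)$ is within bounded hyperbolic distance of $K$, and then $x(z)\gtrsim1$. So it is $O(x(z)^{1/2}De^{-cs/D})$, uniformly in $a\in K$. By Lemma~\ref{lem:osc}, this bound has expectation
\[
\lesssim\eps^b\sum_{j\ge1}je^{-j-cs/j}\lesssim\eps^be^{-c\sqrt s}.
\]
It remains to average over $z$.
\end{proof}

For $a\in K$ and $s\ge1$ we also have the pointwise bounds
\begin{equation}\label{eq:smallG}
G(\varphi,a)\one_{\{G(\varphi,a)<s\}}\lesssim s\,(1-|\varphi|^2),\qquad1-|\varphi|^2=\frac{4x}{|1+h|^2}\lesssim\min(x,1)\le x^{1/2}.
\end{equation}
Taking $s=1$ gives $\E\sup_{a\in K}\cJ(r,a)\lesssim\eps^b$. Since $\cJ(r,a)$ decreases in $r$, almost surely $\cJ(r,a)\to0$ for all $a\in\D$. This characterizes Blaschke products \cite[Theorem~II.2.4]{Garnett}, and Theorem~\ref{thm1} follows.\qed

\medskip
As a consequence $G(\varphi(z),a)=\sum_kG(z,z_k(a))$, and therefore
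\begin{equation}\label{eq:jensen}
\cJ(r,a)=\sum_k\log\frac1{\max(r,|z_k(a)|)}.
\end{equation}

\section{On the density of zeroes: the canonical field}\label{sec:canonical}
Let $\varphi_0$ be the function \eqref{eq:clark} of the probability measure $\mu_c/\mu_c(\T)$. The goal of this section is Proposition~\ref{prop:llt}, an almost sure local limit theorem for the values of $\varphi_0$.

\subsection{The Schur algorithm}
The Schur algorithm produces numbers $\alpha_k\in\D$ and analytic maps $\varphi_k:\D\to\D$ with
\[
\varphi_k(z)=z\,T_k(\varphi_{k+1}(z)),\qquad T_k(w)=\frac{\alpha_k+w}{1+\bar\alpha_kw}.
\]
By Geronimus' theorem the $\alpha_k$ are the Verblunsky coefficients of the measure. The function $\varphi_k$ is determined by $\alpha_k,\alpha_{k+1},\dots$. Changing the coefficients of index at least $k'$ changes $\varphi_k(z)$ by at most $2|z|^{k'-k}$. For all this see \cite[Sections~1.3 and~3.1]{Simon}.

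\begin{fact}[Chhaibi--Najnudel, {\cite[Main Theorem]{CN}}]\label{fact:CN}
For $\gamma\in(0,\sqrt2]$ the $\alpha_k$ are independent, their laws are rotation invariant, and $|\alpha_k|^2$ has the law $\mathrm{Beta}(1,2(k+1)/\gamma^2)$.
\end{fact}

The parameter called $\gamma$ in \cite{CN} is our $\gamma/\sqrt2$. We shall use that $\E|\alpha_k|^2=\gamma^2/(2k)+O(k^{-2})$ and $\|\alpha_k\|_p\lesssim k^{-1/2}$. The law of $\varphi_k(z)$ is rotation invariant and depends on $z$ only through $|z|$.

Let $\cF_k=\sigma(\alpha_0,\dots,\alpha_{k-1})$. For $\zeta\in\T$ define the automorphism $M_k$, which depends on $\zeta$, and the point $p_k$ by
\[
M_k=(\zeta T_0)\circ\dots\circ(\zeta T_{k-1}),\qquad p_k(\zeta)=M_k(0).
\]
Set $\lambda_{j,k}(\tau)=\prod_{j\le i<k}\E\Phi_\tau(\alpha_i)$ and $\lambda_k=\lambda_{0,k}(0)$. Since $p_{k+1}=M_k(\zeta\alpha_k)$, formula \eqref{eq:mean} gives
\begin{equation}\label{eq:mart}
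\E[u(p_k)\mid\cF_j]=\lambda_{j,k}(\tau)u(p_j)\quad(u\in\cE_\tau),\qquad\E\Phi(p_k)^2\le\E\Phi(p_k)=\lambda_k .
\end{equation}
Taylor expansion gives $\Phi(w)=1-|w|^2/4+O(|w|^4)$ and
\begin{equation}\label{eq:taylor}
\Phi(w)-\Phi_\tau(w)=\int P^{1/2}\big(1-\cos(\tau\log P)\big)\,dm=\tau^2|w|^2+O(\tau^2|w|^3+\tau^4|w|^4).
\end{equation}
Since $|\log P(w,\cdot)|\le d(0,w)$, this difference lies between $0$ and $\tau^2d(0,w)^2\Phi(w)\lesssim\tau^2$. It follows that $|\lambda_{j,k}(\tau)|\le\lambda_k/\lambda_j$, that $k^b\lambda_k$ has a limit in $(0,\infty)$, and that
\begin{equation}\label{eq:step}
\frac{\E\Phi_\tau(\alpha_k)}{\E\Phi(\alpha_k)}=1-\frac{\gamma^2\tau^2}{2k}\big(1+O(k^{-1/2})\big)\qquad\text{for }|\tau|\le k^{1/4}.
\end{equation}

\subsection{Estimates at one point}
In this subsection $z=r\zeta$ is fixed, and $Y_k=(1-|\varphi_k(z)|^2)^{-1}$.

\begin{lemm}\label{lem:Y}
For $p\ge1$ and $k\ge k_0(p)$ we have $\|Y_k\|_p\lesssim1+(k\eps)^{-1}$.
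\end{lemm}
\begin{proof}
Let $V_k=T_k(\varphi_{k+1}(z))$ and $Y'=(1-|V_k|^2)^{-1}$. Then
\begin{equation}\label{eq:Yrec}
Y'=\frac{|1+\bar\alpha_k\varphi_{k+1}(z)|^2}{1-|\alpha_k|^2}\,Y_{k+1},\qquad\frac1{Y_k}=1-r^2+\frac{r^2}{Y'} .
\end{equation}
By Fact~\ref{fact:CN}, $\|Y'\|_p\le(1+C/k)\|Y_{k+1}\|_p$ for large $k$. The function $s\mapsto(1-r^2+r^2s^{-1/p})^{-p}$ is concave and increasing, so Jensen's inequality gives
\[
\|Y_k\|_p^{-1}\ge1-r^2+r^2(1+C/k)^{-1}\|Y_{k+1}\|_p^{-1}.
\]
Iterating $k$ times yields $\|Y_k\|_p^{-1}\gtrsim1-r^{2k}$.
\end{proof}

The next lemma replaces the contractions $zT_k$ by the isometries $\zeta T_k$.

\begin{lemm}\label{lem:contract}
Let $u\in\cE_\tau$ and $U_k=u(M_k(\varphi_k(z)))$, so that $U_0=u(\varphi_0(z))$. For $j\le k\le1/\eps$,
\[
\E|U_j-U_k|\lesssim(1+|\tau|)\,\eps^b(k\eps)^{3/20}.
\]
\end{lemm}
\begin{proof}
For $i\le1/\eps$ we have $\E(1-|V_i|^2)^{-3/5}\lesssim((i+1)\eps)^{-3/5}$. This follows from Lemma~\ref{lem:Y} and \eqref{eq:Yrec}; for the finitely many small $i$ we use $\E(1-|\alpha_i|^2)^{-3/5}<\infty$.

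Now $U_i=u(M_i(r\zeta V_i))$ and $U_{i+1}=u(M_i(\zeta V_i))$. The point $V_i$ has a rotation invariant law and is independent of $\cF_i$. Integrate the hyperbolic gradient of $u\circ M_i$ along the radius, and then use \eqref{eq:mean}, \eqref{eq:mart} and \eqref{eq:Phi}:
\begin{align*}
\E|U_i-U_{i+1}|&\lesssim(1+|\tau|)\int_r^1\E\frac{\Phi(M_i(s\zeta V_i))}{1-s^2|V_i|^2}\,ds
=(1+|\tau|)\lambda_i\int_r^1\E\frac{\Phi(sV_i)}{1-s^2|V_i|^2}\,ds\\
&\lesssim(1+|\tau|)\,\eps^{2/5}(i+1)^{-b-3/5}.
\end{align*}
Sum over $i<k$ and note that $\frac25-b\ge\frac3{20}$.
\end{proof}

The proof of the following routine diffusion approximation is in Appendix~\ref{sec:app}.

\begin{lemm}\label{lem:diff}
For each $s\in(0,1)$, the quantity $\E\Phi(\varphi_{\lfloor s/\eps\rfloor}(z))$ has a limit as $\eps\to0$.
\end{lemm}

From now on we fix
\[
\kappa=\tfrac1{100},\qquad n=\lceil\exp(t^{1/4})\rceil,\qquad N=\lfloor\eps^{-1+\kappa}\rfloor,
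\]
and define
\[
Q(\tau)=\E\Phi_\tau(\varphi_0(z)),\qquad\Lambda(\tau)=\lambda_{n,N}(\tau)\,\E\Phi_\tau(\varphi_N(z)).
\]

\begin{prop}\label{prop:onepoint}
\leavevmode
\begin{enumerate}
\item We have $\lambda_N\E\Phi(\varphi_N(z))\lesssim\eps^b$. Consequently $\lambda_n|\Lambda(\tau)|\lesssim\eps^b$ for all $\tau$, and $\lambda_n|\Lambda(\tau)|\lesssim\eps^be^{-c\tau^2t}$ for $|\tau|\le n^{1/4}$.
\item For all $\tau$ we have $|Q(\tau)|\lesssim\eps^b\big(e^{-c\tau^2t}+(1+|\tau|)n^{-1/4}\big)$.
\item There is $c_*\in(0,\infty)$ such that $\eps^{-b}\lambda_n\Lambda(v/\sqrt t)\to c_*e^{-\gamma^2v^2/2}$ for each $v\in\R$.
\end{enumerate}
\end{prop}
\begin{proof}
For $u=\Phi_\tau$ we have $\E U_k=\lambda_{0,k}(\tau)\E\Phi_\tau(\varphi_k(z))$. Lemma~\ref{lem:contract} with $\tau=0$, $j=N$ and $k=\lfloor1/\eps\rfloor$ gives the first bound in (1). The others follow from it and \eqref{eq:step}. With $j=0$ and $k=N$ the same lemma gives
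\begin{equation}\label{eq:QL}
Q(\tau)=\lambda_{0,n}(\tau)\Lambda(\tau)+O\big((1+|\tau|)\eps^{b+c}\big),
\end{equation}
and (2) follows.

Let $\tau=v/\sqrt t$. By \eqref{eq:step}, $\lambda_{0,n}(\tau)\sim\lambda_n$. In view of \eqref{eq:QL}, it is enough for (3) to find the limit of $\eps^{-b}Q(\tau)$. Fix $s\in(0,1)$ and let $k=\lfloor s/\eps\rfloor$. Then $\lambda_{0,k}(\tau)/\lambda_k\to e^{-\gamma^2v^2/2}$ and $\Phi_\tau\to\Phi$ uniformly. So Lemma~\ref{lem:contract} gives
\[
\eps^{-b}Q(\tau)=e^{-\gamma^2v^2/2}\,\eps^{-b}\lambda_k\E\Phi(\varphi_k(z))+O(s^{3/20})+o(1).
\]
The first term converges by Lemma~\ref{lem:diff}. Since $s$ is arbitrary, (3) holds with some $c_*\in[0,\infty)$.

Finally, for $u=\Phi$ we have $\E U_i=\lambda_i\E\Phi(rV_i)\ge\lambda_i\E\Phi(V_i)=\E U_{i+1}$. Taking $k=\lfloor1/\eps\rfloor$ and using Lemma~\ref{lem:Y}, we get $Q(0)\ge\E U_k\gtrsim\lambda_k(\E Y_k)^{-1/2}\gtrsim\eps^b$. Thus $c_*>0$.
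\end{proof}

\subsection{Concentration}
To first order, a short block of coefficients acts as a random trigonometric polynomial in $\zeta$. Bessel's inequality then gives cancellation when we integrate over $\T$.

\begin{lemm}[Blocks]\label{lem:block}
Let $|z|,|w|\le1$ and $1\le L\le k$. Put $B=(zT_k)\circ\dots\circ(zT_{k+L-1})$ and
\[
\mathcal L=\sum_{j=0}^{L-1}\big(z^{j+1}\alpha_{k+j}-z^{2L-j-1}w^2\bar\alpha_{k+j}\big).
\]
For every $p\ge2$,
\[
\|B(w)-z^Lw\|_p\lesssim(L/k)^{1/2},\qquad\|B(w)-z^Lw-\mathcal L\|_p\lesssim L/k .
\]
\end{lemm}
\begin{proof}
Let $w_L=w$ and $w_j=zT_{k+j}(w_{j+1})$. Uniformly for $|v|\le1$ we have $T_i(v)=v+\alpha_i-\bar\alpha_iv^2+O(|\alpha_i|^2)$. Hence
\[
B(w)-z^Lw=\sum_jz^{j+1}(\alpha_{k+j}-\bar\alpha_{k+j}w_{j+1}^2)+O\Big(\sum_j|\alpha_{k+j}|^2\Big).
\]
The terms of the first sum are martingale differences as $j$ decreases, so Burkholder's inequality gives the first bound. That bound also applies to $w_{j+1}-z^{L-j-1}w$. Using Burkholder's inequality again for $\sum_jz^{j+1}\bar\alpha_{k+j}(w_{j+1}^2-z^{2(L-j-1)}w^2)$ gives the second.
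\end{proof}

Let $z=\rho\zeta$ with a fixed $\rho\le1$. Suppose that $w=w(\zeta)$, $c_1(\zeta)$ and $c_2(\zeta)$ are independent of the block $\alpha_k,\dots,\alpha_{k+L-1}$. By orthogonality of the $\alpha_j$ and Bessel's inequality,
\begin{equation}\label{eq:bessel}
\E\Big|\int(c_1\mathcal L+c_2\overline{\mathcal L})\,dm\Big|^2\lesssim\frac1k\,\E\int(|c_1|^2+|c_2|^2)\,dm .
\end{equation}

For a deterministic measurable $\psi$ on $\T^2$ with $|\psi|\le1$, define $u_\zeta\in\cE_\tau$ and $W_k$ by
\[
u_\zeta(w)=\int P(w,\omega)^{1/2+i\tau}\psi(\zeta,\omega)\,dm(\omega),\qquad W_k=\int u_\zeta(p_k(\zeta))\,dm(\zeta).
\]

\begin{lemm}\label{lem:W}
For $1\le j\le k$ we have $\|W_k-\lambda_{j,k}(\tau)W_j\|_2\lesssim(1+|\tau|)^2\lambda_k\,j^{-1/8}$.
\end{lemm}
\begin{proof}
Cut $[j,k)$ into consecutive blocks $[i,i+L)$ with $L=\lfloor\sqrt i\rfloor$, except that the last block may be shorter. By \eqref{eq:mart}, $W_k-\lambda_{j,k}(\tau)W_j$ is the sum of the orthogonal terms
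\[
\lambda_{i+L,k}(\tau)\big(W_{i+L}-\E[W_{i+L}\mid\cF_i]\big).
\]
We have $p_{i+L}=M_i(v)$, where $v=B(0)$ is as in Lemma~\ref{lem:block} with $z=\zeta$. Use \eqref{eq:der} when $|v|\le\frac12$, and $|u_\zeta|\le1$ otherwise. This gives
\[
u_\zeta(p_{i+L})-u_\zeta(p_i)=c_1v+c_2\bar v+O\big((1+|\tau|)^2(\Phi(p_i)|v|^2+|v|^8)\big),
\]
where $c_1,c_2$ are $\cF_i$-measurable and $O((1+|\tau|)\Phi(p_i))$. By Lemma~\ref{lem:block}, \eqref{eq:bessel} and \eqref{eq:mart},
\[
\E|W_{i+L}-W_i|^2\lesssim(1+|\tau|)^4\Big(\Big(\frac1i+\frac{L^2}{i^2}\Big)\lambda_i+\frac{L^8}{i^8}\Big)\lesssim(1+|\tau|)^4\frac{\lambda_i}i .
\]
So the block contributes $O((1+|\tau|)^4\lambda_k^2\,i^{b-1})$ to the squared norm. There are $O(\sqrt i)$ blocks in $[i,2i]$, and $b-\frac12\le-\frac14$. Summing over dyadic ranges proves the lemma.
\end{proof}

\begin{prop}\label{prop:conc}
Uniformly in $\psi$ and $\tau$,
\[
\E\Big|\int u_\zeta(\varphi_0(r\zeta))\,dm(\zeta)-\Lambda(\tau)W_n\Big|\lesssim(1+|\tau|)^2\eps^bn^{-1/8}.
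\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:contract} we may replace the integral by
\[
I_0=\int u_\zeta\big(M_N(\varphi_N(r\zeta))\big)\,dm(\zeta).
\]
By \eqref{eq:mean}, $\E[I_0\mid\cF_N]=\E\Phi_\tau(\varphi_N(r))\,W_N$. By Lemma~\ref{lem:W} and Proposition~\ref{prop:onepoint}(1), this differs from $\Lambda(\tau)W_n$ by an admissible error. It remains to compare $I_0$ with its conditional expectation.

\emph{Cut-off.} Let $0\le\chi\le1$ be a standard smooth radial function that equals $1$ where $1-|w|\ge2\eps^\kappa$ and vanishes where $1-|w|\le\eps^\kappa$. Put
\[
F_\zeta=\chi\cdot(u_\zeta\circ M_N),\qquad I=\int F_\zeta(\varphi_N(r\zeta))\,dm(\zeta).
\]
By \eqref{eq:mean} and \eqref{eq:Phi}, $\E|I-I_0|\lesssim\lambda_N\eps^{2\kappa/5}\lesssim\eps^{b+3\kappa/20}$. By \eqref{eq:der},
\[
\|F_\zeta\|_{C^2(\overline\D)}\lesssim\Theta(\zeta):=(1+|\tau|)^2\eps^{-3\kappa}\Phi(p_N(\zeta)).
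\]

\emph{Variance.} Condition on $\cF_N$. Group $\alpha_N,\alpha_{N+1},\dots$ into $\lceil\eps^{-1/2-\kappa}\rceil$ consecutive blocks of length $L=\lfloor\eps^{-1/2}\rfloor$ and one final infinite block. By the Efron--Stein inequality, the conditional variance of $I$ is at most the sum over the blocks of $\E[|I-I'|^2\mid\cF_N]$. Here $I'$ is obtained from $I$ by setting the coefficients of that block to zero. The final block changes $\varphi_N(r\zeta)$ by $O(\exp(-c\eps^{-\kappa}))$ and is negligible.

Consider a block $[k,k+L)$, and let $z=r\zeta$ and $w=\varphi_{k+L}(z)$. Then $\varphi_N(z)=\Psi(B(w))$, where $\Psi:\D\to\D$ is analytic, and both $\Psi$ and $w$ are independent of the block. Setting the block to zero replaces $B(w)=\varphi_k(z)$ by $z^Lw$. On the segment joining these two points, $(1-|v|)^{-1}\lesssim Y_k+Y_{k+L}$. Cauchy's estimates for $\Psi$ and Taylor's formula give
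\begin{multline*}
F_\zeta(\Psi(B(w)))-F_\zeta(\Psi(z^Lw))=c_1\mathcal L+c_2\overline{\mathcal L}\\
+O\Big(\Theta\,(Y_k+Y_{k+L})^2\big(|B(w)-z^Lw-\mathcal L|+|B(w)-z^Lw|^2\big)\Big).
\end{multline*}
The coefficients $c_1,c_2$ are independent of the block and are $O(\Theta Y_{k+L})$. By Lemma~\ref{lem:Y}, $\|Y_k\|_p+\|Y_{k+L}\|_p\lesssim\eps^{-\kappa}$. So \eqref{eq:bessel}, Lemma~\ref{lem:block} and H\"older's inequality give
\[
\E[|I-I'|^2\mid\cF_N]\lesssim\Big(\frac{\eps^{-2\kappa}}N+\frac{\eps^{-4\kappa}L^2}{N^2}\Big)\int\Theta^2\,dm\lesssim\eps^{1-6\kappa}\int\Theta^2\,dm .
\]
By \eqref{eq:mart}, $\E\Theta^2\lesssim(1+|\tau|)^4\eps^{b-7\kappa}$. Summing over the blocks,
\[
\E\big|I-\E[I\mid\cF_N]\big|^2\lesssim(1+|\tau|)^4\eps^{1/2+b-14\kappa}\le(1+|\tau|)^4\eps^{2b+1/10}.
\]
Every positive power of $\eps$ is $o(n^{-1/8})$, so the proof is complete.
\end{proof}

\subsection{The local limit theorem}
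By \eqref{eq:mart}, the measures
\[
\cM_k=\lambda_k^{-1}P(p_k(\zeta),\omega)^{1/2}\,dm(\zeta)\,dm(\omega)
\]
on $\T^2$ form a positive martingale. They therefore converge weakly, almost surely, to a finite measure $\cM$.

The first marginal of $\cM$ almost surely has full support. Indeed, for an arc $I$ the martingale $\lambda_k^{-1}\int_I\Phi(p_k)\,dm$ has mean $m(I)$, and it is bounded in $L^2$ by Lemma~\ref{lem:W}. So its limit is positive with positive probability. Changing finitely many $\alpha_j$ changes $d(0,p_k)$ by a bounded amount, and hence $\Phi(p_k)$ by a bounded factor. So positivity of the limit is a tail event and has probability one.

\begin{prop}\label{prop:llt}
Let $t\to\infty$ along the sequence $\sqrt j$, $j\in\mathbb N$, and let $\delta=\exp(-t^{1/8})$. Almost surely, for all smooth functions $\psi:\T\to\R$ and $a:\T\to\D$,
\begin{align*}
\eps^{-b}\int\psi(\zeta)\,\Phi(\varphi_0(r\zeta),a(\zeta))\,dm&\longrightarrow Z:=c_*\iint\psi(\zeta)P(a(\zeta),\omega)^{1/2}\,d\cM,\\
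\eps^{-b}t^{3/2}\int\psi(\zeta)\,G_\delta(\varphi_0(r\zeta),a(\zeta))\,dm&\longrightarrow(2\pi)^{3/2}\gamma^{-3}Z .
\end{align*}
\end{prop}
\begin{proof}
For $l\in\mathbb Z^2$, let $E_l(\tau)$ be the absolute value appearing in Proposition~\ref{prop:conc} for the function $\zeta^{l_1}\omega^{l_2}$. Put $E(\tau)=\sum_l(1+|l|)^{-3}E_l(\tau)$ and
\[
w_n(\tau)=\lambda_n^{-1}\int\psi(\zeta)\,\Phi_\tau(p_n(\zeta),a(\zeta))\,dm .
\]
The function $\psi(\zeta)P(a(\zeta),\omega)^{1/2-i\tau}$ has $C^3$ norm at most $C_{\psi,a}(1+|\tau|)^3$. Expanding it in a Fourier series and using \eqref{eq:add}, we obtain
\begin{equation}\label{eq:unif}
\Big|\int\psi\,\Phi_\tau(\varphi_0(r\zeta),a(\zeta))\,dm-\lambda_n\Lambda(\tau)w_n(\tau)\Big|\le C_{\psi,a}(1+|\tau|)^3E(\tau).
\end{equation}
By Proposition~\ref{prop:conc} and \eqref{eq:Gdelta}, the variable
\[
E(0)+\int_0^\infty|\hat G_\delta(\tau)|(1+\tau)^3E(\tau)\,\pl(d\tau)
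\]
has expectation $O(\eps^b\delta^{-C}n^{-1/8})$. By the Borel--Cantelli lemma it is almost surely $o(\eps^bt^{-3/2})$ along our sequence. This variable does not involve $\psi$ or $a$, and the rest of the argument is deterministic.

Since $c_*w_n(0)\to Z$, the first limit follows from \eqref{eq:unif} at $\tau=0$ and Proposition~\ref{prop:onepoint}(3). For the second, \eqref{eq:inv} and \eqref{eq:unif} reduce the problem to finding the limit of
\begin{equation}\label{eq:mainterm}
t^{3/2}\int_0^\infty\hat G_\delta(\tau)\;\eps^{-b}\lambda_n\Lambda(\tau)\;w_n(\tau)\,\pl(d\tau).
\end{equation}
The quantities $w_n(\tau)$ are bounded, because $\cM_n(\T^2)$ is. We claim that $w_n(v/\sqrt t)-w_n(0)\to0$ for fixed $v$. Where $d(p_n,a)\le3\log n$, the bound following \eqref{eq:taylor} gives $|\Phi_\tau-\Phi|\lesssim v^2t^{-1/2}\Phi$ at $(p_n,a)$. Elsewhere $\Phi(p_n,a)\lesssim n^{-1}=o(\lambda_n)$. This proves the claim.

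The range $\tau>n^{1/4}$ contributes $O(t^{3/2}\delta^{-2}n^{-1/2})=o(1)$ to \eqref{eq:mainterm}. In the remaining range substitute $\tau=v/\sqrt t$. Then $\hat G_\delta\to8\pi$, and $t^{3/2}\pl(d\tau)$ increases to $\frac12v^2\,dv$. By Proposition~\ref{prop:onepoint} and dominated convergence, \eqref{eq:mainterm} tends to
\[
4\pi Z\int_0^\infty v^2e^{-\gamma^2v^2/2}\,dv=(2\pi)^{3/2}\gamma^{-3}Z .\qedhere
\]
\end{proof}

\section{Proof of the asymptotic formula for the zeroes}\label{sec:asymp}
In this section $g\in C(\T^2)\cap W^{1,2}(\T^2)$.

\subsection{Local absolute continuity}
\begin{lemm}\label{lem:local}
Every point of $\T$ lies in an open arc $I$ on which $\mu$ exists and for which $\mu|_I$ and $\mu_c|_I$ have equivalent laws.
\end{lemm}
\begin{proof}
Fix a proper arc $I_0$ around the point. For $I\subset I_0$, let $H_I$ be the closure of $C_c^\infty(I)$ in $W^{-1/2,2}(\T)$. The covariance of $X_c$ defines an equivalent inner product on $H_{I_0}$. Indeed, the mean of an element of $H_{I_0}$ is its pairing with a smooth function of mean zero that equals $1$ on $I_0$.

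Since $\sum_{j,l}(1+|j|)(1+|l|)|\hat g(j,l)|^2\lesssim\|g\|_{W^{1,2}}^2$, the kernel $g$ defines a Hilbert--Schmidt operator $A$ on $H_{I_0}$. No nonzero element of $W^{-1/2,2}$ is supported at a point. So the orthogonal projections $\Pi_I$ onto $H_I$ tend strongly to zero as $I$ shrinks to the point. As $A$ is compact, $\|\Pi_IA\Pi_I\|<1$ for small $I$. By the Feldman--H\'ajek theorem \cite{Bogachev}, $X|_I$ and $X_c|_I$ then have equivalent laws.

By the trace theorem, $g_0(\zeta)=g(\zeta,\zeta)$ belongs to $W^{1/2,2}(\T)$. By the Cameron--Martin theorem, the restriction of $X'=X-\gamma g_0/2$ to $I$ also has a law equivalent to that of $X_c|_I$. Since $g$ is continuous,
\[
\mu_\eta=(1+o(1))\,c_\eta\exp\big(\gamma X'_\eta-\tfrac{\gamma^2}2\E X_{c,\eta}^2\big)\,dm
\]
uniformly. Convergence in probability is preserved under an equivalent change of law. So $\mu|_I$ exists, and it is the same function of $X'|_I$ as $\mu_c|_I$ is of $X_c|_I$.
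\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Cover $\T$ by finitely many arcs as in Lemma~\ref{lem:local}, and let $I$ be one of them. On an enlarged probability space, extend $\mu|_I$ to a measure $\mu'$ on $\T$ by sampling from the conditional law of $\mu_c$ given $\mu_c|_I$. The law of $\mu'$ is absolutely continuous with respect to that of $\mu_c$. Hence Proposition~\ref{prop:llt} holds for the functions $\varphi_0$ and $h_0$ of $\mu'/\mu'(\T)$. Moreover
\[
h=\mu'(\T)\,h_0+h_1,
\]
where $h_1$ is analytic across $I$ and purely imaginary on $I$.

Let $a\in\D$ and $\psi\in C_c^\infty(I)$. For $\zeta\in I$, the map $w\mapsto\mu'(\T)w+h_1(\zeta)$ is an automorphism of the right half-plane. Let $S_\zeta$ be the corresponding automorphism of $\D$. On the support of $\psi$ we have
\[
\varphi(r\zeta)=S_\zeta(\varphi_0(r\zeta))+O(\eps),
\]
with a random constant. On $\overline\D$, the function $\Phi$ is H\"older continuous of order $\frac25$, and $G_\delta$ is Lipschitz with constant $O(\delta^{-C})$. As $b<\frac25$, the term $O(\eps)$ affects neither limit in Proposition~\ref{prop:llt}.

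Apply that proposition to a smooth function $a(\zeta)$ that equals $S_\zeta^{-1}(a)$ on the support of $\psi$, and sum over a partition of unity. Almost surely, for every $a$ we obtain a finite measure $Z_a$ of full support such that, along $t=\sqrt j$ and for all smooth $\psi$,
\begin{gather}
\eps^{-b}\int\psi\,\Phi(\varphi(r\zeta),a)\,dm\to Z_a(\psi),\label{eq:lim1}\\
\eps^{-b}t^{3/2}\int\psi\,G(\varphi(r\zeta),a)\,dm\to(2\pi)^{3/2}\gamma^{-3}Z_a(\psi).\label{eq:lim2}
\end{gather}
In \eqref{eq:lim2} we have replaced $G_\delta$ by $G$. This is justified by \eqref{eq:Gdelta}, Proposition~\ref{prop:pole} with $s=t^{1/8}$, and the Borel--Cantelli lemma.

The hyperbolic distance between consecutive radii of our sequence tends to zero, and $\log\Phi$ is Lipschitz in the hyperbolic metric. By the Schwarz--Pick lemma, \eqref{eq:lim1} therefore holds as $r\to1$ without restriction. This is the first assertion of the theorem.

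We now pass to the points $z_k=z_k(a)$. For $w\ne0$ and an integer $l\neq0$, expanding the logarithms gives
\[
\int\zeta^l\,G(r\zeta,w)\,dm(\zeta)=\Big(\frac w{|w|}\Big)^l\min(r,|w|)^{|l|}\,\frac{\sinh\big(l\log(1/\max(r,|w|))\big)}l .
\]
Let $\psi>0$ be a trigonometric polynomial, and put $n_\psi(s)=\sum_{0<|z_k|\le s}\psi(z_k/|z_k|)$. Any fixed finite set of the $z_k$ contributes $O(\eps)$ to the integral in \eqref{eq:lim2}. So the last formula and \eqref{eq:jensen} show that this integral equals
\[
\int_r^1n_\psi(s)\,\frac{ds}s+o(\cJ(r,a))+O(\eps).
\]
By \eqref{eq:lim2}, applied to $\psi$ and to $1$, we obtain
\[
\int_r^1n_\psi(s)\,\frac{ds}s\sim(2\pi)^{3/2}\gamma^{-3}Z_a(\psi)\,\eps^bt^{-3/2}.
\]
This holds first along our sequence, and then for all $r\to1$ by monotonicity. As $n_\psi$ is monotone, the monotone density theorem \cite[Section~1.7]{BGT} allows us to differentiate:
\[
n_\psi(r)\sim b\,(2\pi)^{3/2}\gamma^{-3}Z_a(\psi)\,\eps^{b-1}t^{-3/2}=\frac1\gamma\Big(\frac\pi2\Big)^{3/2}Z_a(\psi)\,\eps^{b-1}t^{-3/2}.
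\]
Positive trigonometric polynomials span a dense subspace of $C(\T)$, and a compact subset of $\D$ contains only finitely many $z_k$. The second assertion follows.\qed

\section{Proof of the convergence criterion}\label{sec:criterion}
Now $g$ is again only continuous, and $\mu$ need not be locally equivalent to $\mu_c$. We use Lemma~\ref{lem:compare} instead. That lemma does not apply to functions of $y$, which is an integral with cancellation. So we replace $|h|$ by
\[
S(z)=\int_\T\frac{2\,d\mu(\zeta)}{|\zeta-z|}\ge\max\big(|h(z)|,\mu(\T)\big),
\]
and show separately that strong cancellation is rare. Let $A=t^{1/8}$ and $p=\frac12+\frac1A$.

\subsection{Points where $S$ is small}
\begin{lemm}\label{lem:barrier}
For $|z|=r$, the variable $H(z)=\big(x(z)/(\mu(\T)+e^{-A}S(z))\big)^p$ satisfies $\E H(z)\lesssim A^3\eps^bt^{-3/2}$.
\end{lemm}
\begin{proof}
By Lemma~\ref{lem:compare} we may assume that $\mu=\mu_c$. Then $H\le(\RRe h_0)^p(1+e^{-A}|h_0|)^{-p}$, where $h_0=(1+\varphi_0)/(1-\varphi_0)$. Write $\varphi_0(z)=(1-\rho)e^{i\theta}$ with $|\theta|\le\pi$, and let $u=\rho+|\theta|$. Then
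\[
\RRe h_0\asymp\rho/u^2,\qquad1+e^{-A}|h_0|\gtrsim1+e^{-A}/u .
\]
Given $\rho$, the angle $\theta$ is uniform. So the conditional mean of our bound for $H$ is
\[
\lesssim\rho^p\int_0^{1+\pi}u^{-1-2/A}\min(1,e^Au)^p\,du\lesssim A\rho^p\le A\,F(\varphi_0(z)),\qquad F(w)=(1-|w|^2)^p .
\]
In half-plane coordinates the transform of $F$ is a product of two beta integrals, which give
\[
\hat F(\tau)=4\pi\frac{|\Gamma(p-\frac12+i\tau)|^2}{\Gamma(p)^2}\lesssim A^2e^{-|\tau|}.
\]
By \eqref{eq:inv} and Proposition~\ref{prop:onepoint}(2), $\E F(\varphi_0(z))=\int\hat FQ\,d\pl\lesssim A^2\eps^bt^{-3/2}$.
\end{proof}

\subsection{Cancellation is rare}
\begin{lemm}\label{lem:cancel}
For $|z|=r$,
\[
\E\big[x(z)^{1/2};\ |h(z)|\le t^{20},\ \mu(\T)\le t,\ S(z)\ge e^A\big]\lesssim\eps^bt^{-20}.
\]
\end{lemm}
\begin{proof}
After a rotation, $z=r$. Then $y(z)=\int\tilde P\,d\mu$ with $\tilde P(e^{i\theta})=-2r\sin\theta/|e^{i\theta}-r|^2$. Let $j_0$ be a large constant, and consider the arcs
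\[
I_j^\pm=\{e^{i\theta}:e^{-j-1}\le\pm\theta\le e^{-j}\},\qquad j_0\le j\le t .
\]
On them $|\tilde P(\zeta)|\asymp|\zeta-z|^{-1}$. The rest of $\T$ contributes $O(x(z)+\mu(\T))$ to $S(z)$. So on the event in question, one of these arcs $I$ satisfies
\begin{equation}\label{eq:arc}
\int_I|\tilde P|\,d\mu\ge cS(z)/t,\qquad S(z)\ge e^A,\qquad|y(z)|\le t^{20}.
\end{equation}
There are $O(t)$ arcs, so we may fix $I=I_j^\pm$.

Apply Lemma~\ref{lem:mode} at the point $s=1-e^{-j}$, choosing $\omega_0\in\{i,-i\}$ so that
\[
q(e^{i\theta})=\pm\frac{(1-s^2)\sin\theta}{|1-se^{i\theta}|^2}.
\]
Then $q\ge4c_0$ on $I$ for an absolute $c_0>0$, and $q\le0$ on the half circle that does not contain $I$. If $j_0$ is large, it follows that $f\ge3c_0$ on $I$ and $f\le c_0$ on that half circle.

Given $\tilde\mu$, let $E$ be the set of $v\in[-\log t,\log t]$ for which $\mu^v$ satisfies \eqref{eq:arc}. Suppose that $v_0\in E$, and put $S_0=S^{v_0}(z)$. The function $y^v=\int\tilde Pe^{\gamma vf}\,d\tilde\mu$ is entire in $v$. The kernel $\tilde P$ has constant sign on each half circle. So if $C_1\ge1$ is a large constant, then at $v_1=v_0+C_1\log t$,
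\[
|y^{v_1}|\ge S_0\big(c\,t^{3\gamma c_0C_1-1}-t^{\gamma c_0C_1}\big)\ge S_0 .
\]
On the disc $|v-v_0|\le4C_1\log t$ we have $|y^v|\le S_0t^{C_2}$ for a constant $C_2$. Apply Lemma~\ref{lem:cartan} on this disc to $y^v/(S_0t^{C_2})$, with $D=C_2\log t$. On $E$ this function has modulus at most $e^{-A/2}$. Hence $E$ has measure $O(e^{-cA/\log t}\log t)$.

The integral of $e^{-v^2/4}$ over $E\cup\{|v|>\log t\}$ is therefore smaller than any power of $1/t$. Conclude by \eqref{eq:cond} and Fact~\ref{fact:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $t$ run through the large integers. It suffices to consider $0<\beta<1$. By \eqref{eq:jensen}, $\cJ(r,a)\asymp\sum_k\min(\eps,1-|z_k(a)|)$. Hence, as in \cite[Section~4.1]{HS},
\begin{equation}\label{eq:crit}
\sum_k(1-|z_k(a)|)^\beta<\infty\quad\Longleftrightarrow\quad\sum_t\eps^{\beta-1}\cJ(r,a)<\infty .
\end{equation}
Apply Proposition~\ref{prop:pole} and \eqref{eq:smallG} with $s=\log^3t$. Where $|h|>t^{20}$ we have $1-|\varphi|^2\lesssim t^{-20}x^{1/2}$. Together with Fact~\ref{fact:half} and Lemma~\ref{lem:cancel}, this shows that for $t\ge\mu(\T)$,
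\begin{equation}\label{eq:split}
\sup_{a\in K}\cJ(r,a)\lesssim\log^3t\int\min(x(r\zeta),1)\,\one_{\{S(r\zeta)\le e^A\}}\,dm(\zeta)+\mathcal R_t,
\end{equation}
where $\mathcal R_t\ge0$ and $\E\mathcal R_t\lesssim\eps^bt^{-10}$.

\emph{Convergence at $\beta=1-b$.} The integrand in \eqref{eq:split} is at most $(1+\mu(\T))^pH(r\zeta)$. By Lemma~\ref{lem:barrier},
\[
\E\sum_t\eps^{-b}\Big(\log^3t\int H(r\zeta)\,dm+\mathcal R_t\Big)\lesssim\sum_tt^{-9/8}\log^3t<\infty .
\]
Exhausting $\D$ by compact sets, we see that almost surely the right-hand series in \eqref{eq:crit} converges for $\beta=1-b$ and every $a$.

\emph{Divergence for $\beta<1-b$.} Consider
\[
R_t=\int\frac{\mu(\T)\,x(r\zeta)}{S(r\zeta)^2}\,dm(\zeta),
\]
and fix $\vartheta>0$. The integral in \eqref{eq:split} is at most $e^{2A}R_t/\mu(\T)$. For the canonical field, Theorem~\ref{thm3} and \eqref{eq:jensen} show that $\eps^{-b}t^{3/2}\cJ(r,0)$ has a positive limit. Since $A=o(t)$, it follows from \eqref{eq:split} that $\eps^{-b-\vartheta}R_t\to\infty$ in probability. Equivalently,
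\[
\E\big(1+\eps^{-b-\vartheta}R_t\big)^{-1}\to0 .
\]
By Lemma~\ref{lem:compare}, the same holds for every continuous $g$. So almost surely $R_t\ge\eps^{b+\vartheta}$ for infinitely many $t$.

Finally, $G(\varphi,a)\ge c_a(1-|\varphi|^2)$ and $|1+h|\le(1+1/\mu(\T))S$. Hence $\cJ(r,a)\ge c(a,\mu)R_t$ with a positive random constant. The right-hand series in \eqref{eq:crit} therefore diverges for every $a$ and every $\beta\le1-b-\vartheta$. Let $\vartheta\to0$ along a sequence.\qed

\appendix
\section{Proof of Lemma~\ref{lem:diff}}\label{sec:app}
Fix $s'>s$ and set $\alpha_j=0$ for $j\ge\lfloor s'/\eps\rfloor$. This changes $\varphi_{\lfloor s/\eps\rfloor}(z)$ by $O(e^{s-s'})$, and $\Phi$ is uniformly continuous on $\overline\D$. Since $s'$ is arbitrary, it suffices to prove convergence for the modified coefficients.

As $k$ decreases from $\lfloor s'/\eps\rfloor$, the variables $\rho_k=|\varphi_k(z)|^2$ form a Markov chain in $[0,1]$ started from $0$. Let $u=k\eps\in[s,s']$. By \eqref{eq:Yrec} and Fact~\ref{fact:CN}, the increment from a state $\rho$ has fourth moment $O(\eps^2)$. Its mean and second moment are, uniformly,
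\[
\eps\Big(\frac{\gamma^2(1-\rho)^2}{2u}-2\rho\Big)+o(\eps)\qquad\text{and}\qquad\eps\,\frac{\gamma^2\rho(1-\rho)^2}u+o(\eps).
\]
The limiting drift is Lipschitz in $\rho$, and the limiting diffusion coefficient $\gamma(1-\rho)\sqrt{\rho/u}$ is H\"older continuous of order $\frac12$. By the Yamada--Watanabe theorem, the limiting martingale problem has a unique solution. The diffusion approximation for Markov chains \cite[Section~11.2]{SV} shows that $\rho_{\lfloor s/\eps\rfloor}$ converges in law. Since $\Phi$ is a bounded continuous function of $|w|^2$, the lemma follows.\qed

\end{document}
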